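# The quantum greedy basis is the least strongly positive basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every strongly positive basis of a rank 2 quantum cluster algebra $\mathcal A_v(b,c)$ is pointed and expands with nonnegative coefficients in the quantum greedy basis. Together with Tang's recent Laurent positivity theorem, our results show that the greedy basis is strongly positive exactly when $b\mid c$ or $c\mid b$, and that it is then the least such basis. This proves conjectures of Lee, Li, Rupel and Zelevinsky. The main tool is a rigidity theorem valid in every rank. It also shows that, for a skew-symmetric seed with a green-to-red sequence, the quantum theta basis is the least pointed bar-invariant positive basis containing the cluster monomials.

## 1. Introduction

### 1.1. Setting

Put $R=\mathbb Z[v^{\pm1}]$ and $R_+=\mathbb Z_{\ge0}[v^{\pm1}]$, and fix $b,c\ge1$. The algebra $\mathcal A=\mathcal A_v(b,c)$ is generated over $R$ by the cluster variables $X_i$, $i\in\mathbb Z$. They satisfy $X_2X_1=v^2X_1X_2$, and $X_{i+1}X_{i-1}$ equals $v^bX_i^b+1$ for odd $i$ and $v^cX_i^c+1$ for even $i$.

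Write $X^{(m_1,m_2)}=v^{m_1m_2}X_1^{m_1}X_2^{m_2}$. The bar involution fixes these monomials and inverts $v$. An element is *pointed at* $a=(a_1,a_2)$ if it has the form
$$\sum_{p,q\ge0}e(p,q)X^{(bp-a_1,\,cq-a_2)},\qquad e(0,0)=1 .$$
It is *universally positive* if its Laurent coefficients in every cluster lie in $R_+$.

The theorem we improve is the following.

**Theorem 0** (Lee–Li–Rupel–Zelevinsky [LLRZ1, Theorems 7 and 9], proved in [LLRZ2]). *For each $a\in\mathbb Z^2$ there is a unique $X[a]\in\mathcal A$ pointed at $a$ such that, for $(p,q)\neq(0,0)$,*
$$e(p,q)=\begin{cases}\sum_{j=1}^p(-1)^{j-1}e(p-j,q){[a_2-cq]_++j-1\brack j}_{v^b}&\text{if }ca_1q\le ba_2p,\\[1mm] \sum_{j=1}^q(-1)^{j-1}e(p,q-j){[a_1-bp]_++j-1\brack j}_{v^c}&\text{if }ca_1q\ge ba_2p.\end{cases}\tag{1}$$
*These quantum greedy elements form a bar-invariant $R$-basis of $\mathcal A$. This basis is independent of the initial cluster, contains all cluster monomials, and specializes to the classical greedy basis. Its universally positive members are indecomposable.*

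Call an $R$-basis of $\mathcal A$ **positive** if its elements are bar-invariant, it contains all cluster monomials, and its structure constants lie in $R_+$. It is **strongly positive**, in the sense of [LLRZ1], if it is also independent of the initial cluster.

### 1.2. Best previous results

- At $v=1$, the greedy basis equals the theta basis of [GHKK], by Cheung et al. [C+].
- Davison and Mandel [DM] proved strong positivity of quantum theta bases in skew-symmetric type. In [DM, §1.4] they raise two further problems: equality with the quantum greedy basis, and minimality among strongly positive bases.
- Tang [T, Theorem 1.1] proved in September 2026 that **if $b\mid c$ or $c\mid b$, then every $X[a]$ is universally positive.** He proves positivity of wall-crossing and uses it to identify greedy elements with theta functions in that range.
- Positivity fails for several pairs $(b,c)$ listed in [LLRZ1]. Nonpositivity of quantum scattering diagrams is studied in [CFM] and [N].

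These results concern the greedy or theta basis itself. Conjectures 12, 14 and 16 of [LLRZ1] compare it with *every* strongly positive basis. To our knowledge they were open in all wild types.

### 1.3. New results

**Theorem A.** *Let $b,c\ge 1$ be arbitrary and let $\mathcal B$ be any positive basis of $\mathcal A_v(b,c)$.*

1. *We have $\mathcal B=\{B[a]:a\in\mathbb Z^2\}$, with $B[a]$ pointed at $a$.*
2. *For each $a$, the difference $B[a]-X[a]$ is an $R_+$-linear combination of quantum greedy elements.*

This proves Conjecture 12 and the general assertion of Conjecture 16 of [LLRZ1], without assuming independence of the initial cluster.

**Theorem B.** *The following are equivalent:*

- *(i) $b\mid c$ or $c\mid b$;*
- *(ii) every quantum greedy element is universally positive;*
- *(iii) the quantum greedy basis is strongly positive.*

*If they hold, then for every positive basis, $B[a]-X[a]$ has coefficients in $R_+$ in every cluster. Hence the quantum greedy basis is the unique least strongly positive basis.*

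This proves Conjecture 14 of [LLRZ1] and shows that its hypothesis is necessary. The implication (i)⇒(ii) is Tang's theorem, and it is our only use of [T]. The implication (i)⇒(iii) could also be extracted from his work by standard broken-line arguments. The essential new assertion is minimality.

**Theorem C.** *For all $b,c\geq 1$, the quantum greedy basis equals the quantum theta basis.*

The new cases are those where neither of $b,c$ divides the other. Positivity fails there, so one cannot argue by specializing to $v=1$.

**Theorem D** (any rank). *Consider a skew-symmetric quantum cluster $\mathcal A$-algebra as in [DM], with frozen variables inverted. Assume that its cluster complex lies in no closed half-space; this holds whenever there is a green-to-red sequence. Let $(\beta_m)$ be a pointed, bar-invariant topological basis that contains the cluster monomials and has nonnegative structure constants. Then each $\beta_m-\vartheta_m$ is a nonnegative combination of quantum theta functions. In particular, the theta basis is the unique least such basis.*

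Under the stated hypothesis, this settles the minimality problem of [DM, §1.4] for $\mathcal A$-algebras. Section 6 gives consequences for dual canonical and triangular bases.

## 2. A rigidity theorem

### 2.1. Atlases and theta functions

Let $L$ be a lattice with an integral skew form $\omega$. Let $P\subset L$ be a finitely generated submonoid, and put $P^+=P\setminus\{0\}$. We assume:

- there is a linear function $|\cdot|:L\to\mathbb Z$ that is positive on $P^+$;
- $k^\perp=\{x\in L_{\mathbb R}:\omega(k,x)=0\}$ is a hyperplane for every $k\in P^+$.

Fix a field $K\supset R$. Let $\widehat T$ be the algebra of series $\sum f_nX^n$ with $f_n\in K$, supported in finitely many translates of $P$, with product $X^mX^n=v^{\omega(m,n)}X^{m+n}$. Write $[X^n]f=f_n$.

A series is *$m$-pointed* if it equals $X^m+\sum_{k\in P^+}f_{m+k}X^{m+k}$. It is *bar-invariant* if its coefficients lie in $R$ and are fixed by $v\mapsto v^{-1}$.

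Given one $n$-pointed series for each $n\in L$, every $f\in\widehat T$ has a unique, possibly infinite, expansion in them, found by induction on degree. If $f$ is supported in $m+P$, only indices in $m+P$ occur. If $f$ and the family are bar-invariant, the expansion coefficients are bar-invariant elements of $R$.

An *$N$-chamber* is an open chamber of the finite arrangement $\{k^\perp:k\in P^+,\ |k|\le N\}$. A point of $L_{\mathbb R}$ is *generic* if it lies on no $k^\perp$.

An **atlas** assigns to each generic $Q$ a $0$-pointed series $g_Q$ such that, for every $N$, the following hold modulo terms of degree $>N$:

- **(A1)** $g_Q$ depends only on the $N$-chamber of $Q$.
- **(A2)** If $Q,Q'$ lie in $N$-chambers adjacent along a hyperplane $H$, then $g_{Q'}g_Q^{-1}$ is a series $F$ whose nonconstant terms $X^k$ all satisfy $k^\perp=H$.

The path-ordered products of a consistent scattering diagram form an atlas. Put $\iota_Q(f)=g_Qfg_Q^{-1}$. If $f$ is supported in $m+P$ and $|k|\le N$, then $[X^{m+k}]\iota_Q(f)$ depends only on the $N$-chamber $\sigma$ of $Q$. In that situation we also write $\iota_\sigma$.

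Following [GHKK, §6] and [M], define
$$\lambda_n(f)=[X^n]\,\iota_Q(f)\qquad(Q\text{ generic and sufficiently close to }n).$$
This does not depend on $Q$. Indeed, suppose $n\in H$ in (A2). Since $k\in k^\perp$, the exponents of $F$ lie in $H$. So only monomials with exponents in $H$ contribute to the coefficient of $X^n$ after conjugation by $F$, and these monomials commute with $F$.

By unitriangularity, there is a unique $m$-pointed series $\vartheta_m$ with $\lambda_n(\vartheta_m)=\delta_{mn}$ for all $n$. Every $f$ satisfies
$$f=\sum_n\lambda_n(f)\,\vartheta_n.\tag{2}$$

For a scattering diagram, the $\vartheta_m$ are the usual theta functions defined by broken lines. To see this, consider a broken line ending at $Q$ with final exponent $n$. Its last segment lies in $Q+\mathbb R_{\ge0}n$. For $Q$ close to $n$ this ray stays in one $N$-chamber, so the line does not bend. Hence the broken-line sums satisfy $\lambda_n(\vartheta_m)=\delta_{mn}$.

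### 2.2. The theorem

**Theorem 2.1.** *Fix an atlas whose theta functions are bar-invariant. For each $m\in L$ let $\beta_m$ be $m$-pointed and bar-invariant. Assume:*

- **(H1)** *$\beta_u\beta_m=\sum_{j\in P}\gamma(u,m;j)\beta_{u+m+j}$ with all $\gamma(u,m;j)\in R_+$.*
- **(H2)** *For every $k\in P^+$, each side of $k^\perp$ contains a nonempty open cone at whose lattice points $\beta_m=\vartheta_m$.*

*Then every $\iota_Q(\beta_u)$ has coefficients in $R_+$, and every $\beta_u$ has an expansion in theta functions with coefficients in $R_+$.*

The idea is to show that $\beta_m$ and $\vartheta_m$ agree to any given order when $m$ is far from the walls. Positivity confines a first discrepancy to a bounded range of powers of $v$, far from $v^0$. Bar-invariance then forces it to vanish.

*Proof.* Write $\beta_m=\sum_{k\in P}w_m(k)\vartheta_{m+k}$. Each $w_m(k)=\lambda_{m+k}(\beta_m)$ is a bar-invariant element of $R$. Put
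$$d_N(x)=\min\{|\omega(k,x)|:k\in P^+,\ |k|\le N\},$$
with $\min\emptyset=\infty$. We prove the following by induction on $N$.

> $(S_N)$ If $d_N(m)$ is sufficiently large, then $w_m(k)=0$ for $0<|k|\le N$.

The case $N=0$ is empty. Assume $(S_{N-1})$. Since $d_{N-1}\ge d_N$, there is $\rho>0$ with the following property. Whenever $d_N(m)\ge\rho$ and $j\in P$ has $|j|\le N$, the point $m+j$ lies in the $N$-chamber $\sigma$ of $m$, and $w_{m+j}(k')=0$ for $0<|k'|<N$. Call such $m$ *deep*.

For deep $m$, all these $\lambda_{m+j}$ can be computed in $\sigma$. Therefore, modulo terms $X^{m+j'}$ with $|j'|>N$,
$$\iota_\sigma(\beta_m)\equiv X^m+\sum_{|k|=N}w_m(k)X^{m+k},\qquad \iota_\sigma(\beta_{m+j})\equiv X^{m+j}\quad(0<|j|\le N).\tag{3}$$

Fix $k\in P$ with $|k|=N$. Abbreviate $w_m=w_m(k)$ and $s=\omega(k,\cdot)$.

**Step 1: vanishing propagates.** Let $m$ and $m'=m+u$ be deep, and suppose their $N$-chambers $\sigma,\sigma'$ are equal or adjacent. Let $F$ be as in (A2), with $F=1$ if $\sigma=\sigma'$. Put $U=FX^mF^{-1}X^{-m}$. By (3),
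$$\iota_{\sigma'}(\beta_m)\equiv UX^m+\sum_{|k'|=N}w_m(k')X^{m+k'}.$$
Set $f=[X^{u+k}]\big(\iota_{\sigma'}(\beta_u)U\big)$. Apply $\iota_{\sigma'}$ to (H1) and take the coefficient of $X^{u+m+k}$. Using (3) at $m'$, and $\gamma(u,m;0)=v^{\omega(u,m)}$, we get
$$v^{\omega(u+k,m)}f+v^{\omega(u,m+k)}w_m=v^{\omega(u,m)}w_{m'}+\gamma(u,m;k).$$
Thus $f\in R$, and
$$v^{s(m)}f+v^{-s(u)}w_m-w_{m'}\in R_+.$$
Exchanging the roles of $m$ and $m'$ gives
$$v^{s(m')}f'+v^{s(u)}w_{m'}-w_m\in R_+,$$
where $f'=[X^{-u+k}]\big(\iota_\sigma(\beta_{-u})U'\big)\in R$ and $U'=F^{-1}X^{m'}FX^{-m'}$.

Suppose $w_m=0$. Then, coefficientwise,
$$-f'\ \le\ v^{-s(m)}w_{m'}\ \le\ f .$$
Let $E\geq 0$ bound the absolute values of the exponents of $v$ in $f$ and $f'$. All exponents of $w_{m'}$ lie in $[s(m)-E,\,s(m)+E]$. Since $w_{m'}$ is bar-invariant,
$$w_m=0\ \text{ and }\ |s(m)|>E\quad\Longrightarrow\quad w_{m'}=0.\tag{4}$$

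**Step 2: inside a chamber.** If $\sigma=\sigma'$, then $f$ and $f'$ depend only on $\sigma$ and $u$. Fix a basis $(e_i)$ of $L$. Choose one bound $E_0$ valid for all $N$-chambers and all $u=\pm e_i$, and put $\rho_1=\max(\rho,E_0+1)$.

The sets $\sigma(r)=\{x\in\sigma:d_N(x)\ge r\}$ are convex. Any two lattice points are joined by a path with steps $\pm e_i$ that stays within sup-distance $1$ of the segment between them. So, for a sufficiently large $\rho_2\ge\rho_1$, any two lattice points of $\sigma(\rho_2)$ are joined by such a path inside $\sigma(\rho_1)$.

By (4), if $w_m$ vanishes at one lattice point of $\sigma(\rho_2)$, it vanishes at all of them. In that case call $\sigma$ *good*.

**Step 3: across a wall.** Let $\sigma$ be good, and let $\sigma'$ be adjacent to it along $H\ne k^\perp$. Choose lattice points $m\in\sigma(\rho_2)$ and $m'\in\sigma'(\rho_2)$. Choose a lattice point $n$ in the relative interior of the common facet. Then $s(n)\ne0$.

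For every integer $t\ge0$ we have $m+tn\in\sigma(\rho_2)$ and $m'+tn\in\sigma'(\rho_2)$. This translation does not change $u$. It does not change $U$ or $U'$ either, because $X^n$ commutes with $F$. So $E$ is independent of $t$, while $|s(m+tn)|\to\infty$. By (4), $\sigma'$ is good.

By (H2), each side of $k^\perp$ contains a good chamber. Any two chambers on the same side are connected through facets not contained in $k^\perp$. Hence every chamber is good. There are finitely many $k$ of degree $N$, so $(S_N)$ follows.

**Step 4: conclusion.** Fix $u$, $N$ and an $N$-chamber $\sigma$. Choose $m\in\sigma$ with $d_N(m)$ so large that $m+u\in\sigma$, and both (3) and $(S_N)$ apply to $m$ and $m+u$. Applying $\iota_\sigma$ to (H1) gives
$$\iota_\sigma(\beta_u)X^m\equiv\sum_{|j|\le N}\gamma(u,m;j)X^{u+m+j}.$$
Thus
$$[X^{u+j}]\,\iota_\sigma(\beta_u)=v^{-\omega(u+j,m)}\gamma(u,m;j)\in R_+\qquad(|j|\le N).$$
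This proves the first assertion. In particular every $\lambda_n(\beta_u)$ lies in $R_+$, and (2) gives the second. ∎

## 3. Proof of Theorem C

### 3.1. The rank 2 atlas

Take $K=\mathbb Q(v)$, $L=\mathbb Z^2$, and
$$\omega(m,n)=m_2n_1-m_1n_2,\qquad P=\mathbb Z_{\ge0}(b,0)+\mathbb Z_{\ge0}(0,c),\qquad |m|=m_1+m_2.$$
Then $\mathcal A\subset\widehat T$, and "pointed at $a$" means $(-a)$-pointed. For nonzero $j,k$ in the closed first quadrant, $\omega(j,k)>0$ means that $j$ is steeper than $k$. Denote the open quadrants by I, II, III, IV as usual.

For a series $F(z)$ with constant term $1$ and $s=\omega(\kappa,m)$, direct multiplication gives
$$F(X^\kappa)X^mF(X^\kappa)^{-1}=\sum_{j\ge0}\phi_jX^{m+j\kappa},\qquad\sum_j\phi_jz^j=\frac{F(v^sz)}{F(v^{-s}z)}.\tag{5}$$

The quantum dilogarithm
$$\Psi_w(y)=\exp\sum_{j\ge1}\frac{(-1)^{j-1}y^j}{j(w^j-w^{-j})}$$
satisfies $\Psi_w(wy)/\Psi_w(w^{-1}y)=1+y$. By the quantum binomial theorem,
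$$\frac{\Psi_w(w^sy)}{\Psi_w(w^{-s}y)}=\sum_{j\ge0}{s\brack j}_wy^j\qquad(s\in\mathbb Z).$$

Put $D_1=\Psi_{v^b}(X_1^b)$ and $D_2=\Psi_{v^c}(X_2^c)$. Induction on degree gives a unique factorization
$$D_2D_1=\prod_\kappa F_\kappa(X^\kappa)\tag{6}$$
into $0$-pointed series. Here $\kappa$ runs over the primitive vectors of $\mathbb Z_{\ge0}^2$, with slopes increasing from left to right. Restricting to the axes shows that the outer factors are $F_{(1,0)}(X_1)=D_1$ and $F_{(0,1)}(X_2)=D_2$.

For generic $Q$ define
$$g_Q=1\quad(Q\in\mathrm I),\qquad g_Q=\Big(\prod_{\omega(\kappa,Q)<0}F_\kappa(X^\kappa)\Big)D_1^{-1}\quad(Q\notin\mathrm I).$$
Then $g_{\rm IV}=D_1^{-1}$ and $g_{\rm II}=D_2$. In each finite degree we have the following rule.

> **(W)** When $Q$ crosses $\mathbb R\kappa$ from the side $\omega(\kappa,\cdot)>0$ to the other side, $g_Q$ is multiplied on the left by $F_\kappa(X^\kappa)$. The exception is that nothing changes inside I.

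So $(g_Q)$ is an atlas. It is the atlas of the quantum cluster scattering diagram of $\mathcal A_v(b,c)$, in the denominator-vector coordinates used classically in [C+]. By (5),
$$\iota_{\rm IV}^{\pm1}(X^n)=\sum_j{\pm n_2\brack j}_{v^b}X^{n+(bj,0)},\qquad \iota_{\rm II}^{\pm1}(X^n)=\sum_j{\pm n_1\brack j}_{v^c}X^{n+(0,cj)}.\tag{7}$$
In particular, $\iota_{\rm IV}$ fixes $X_1$ and sends $X_0$ to $X_2^{-1}$. So for $f\in\mathcal A$, the coefficients of $\iota_{\rm IV}(f)$ are the Laurent coefficients of $f$ in the cluster $\{X_0,X_1\}$. In the same way, $\iota_{\rm II}$ corresponds to $\{X_2,X_3\}$.

Suppose $n_2<0$. Taking $Q=n+\varepsilon e$ with $e\in\mathrm{IV}$ gives
$$\lambda_n(f)=[X^n]\big(h_n\,\iota_{\rm IV}(f)\,h_n^{-1}\big),\qquad h_n=\prod_{\omega(\kappa,n)<0}F_\kappa(X^\kappa).\tag{8}$$

**Lemma 3.1.** *Let $m\in\mathrm{III}$ and $n\in m+P^+$.*

1. *If $n_2<0$ and $\omega(n,m)\ge0$, then $[X^n]\iota_{\rm IV}(\vartheta_m)=0$.*
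2. *If $n_1<0$ and $\omega(n,m)\le0$, then $[X^n]\iota_{\rm II}(\vartheta_m)=0$.*

*Proof.* Let $n$ be a counterexample to part 1 of least degree. Since $\lambda_n(\vartheta_m)=0$, formula (8) gives $j\in P^+$ with $\omega(j,n)<0$ such that $X^{n-j}$ occurs in $\iota_{\rm IV}(\vartheta_m)$.

The inequality $j_2n_1-j_1n_2<0$ forces $n_1<0$, and it says that $j$ is steeper than $-n$. By hypothesis, $-n$ is at least as steep as $-m$. Hence $\omega(j,-m)>0$, and so $\omega(n-j,m)>0$. Thus $n-j\ne m$, and $n-j$ is a counterexample of smaller degree.

Part 2 is the same argument with "shallower" in place of "steeper". It uses $\lambda_n(f)=[X^n](h^{-1}\iota_{\rm II}(f)h)$ for $n_1<0$, where $h=\prod_{\omega(\kappa,n)>0}F_\kappa(X^\kappa)$. ∎

### 3.2. Proof that $\vartheta_{-a}=X[a]$

Put $m=-a$.

*Case $m_1,m_2\ge0$.* Every $n\in m+P$ lies in the closure of I. So $\vartheta_m=X^m=X[a]$.

*Case $m_1\ge0>m_2$.* The element $f=\iota_{\rm IV}^{-1}(X^m)$ is a cluster monomial in $X_0,X_1$, so it equals $X[a]$. Let $n\in m+P^+$. If $n_2<0$, then $\lambda_n(f)=[X^n]X^m=0$. If $n_2\ge0$, then $\lambda_n(f)=[X^n]f=0$ by (7). Hence $f=\vartheta_m$. The case $m_2\ge0>m_1$ is symmetric.

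*Case $a_1,a_2>0$.* Let $e(p,q)$ be the coefficient of $X^n$ in $\vartheta_m$, where $n=(bp-a_1,cq-a_2)$. Note that $\omega(n,m)=ba_2p-ca_1q$. Suppose $(p,q)\ne(0,0)$ and $ca_1q\le ba_2p$.

If $cq<a_2$, then Lemma 3.1 and (7) give
$$0=\sum_{j=0}^p{cq-a_2\brack j}_{v^b}e(p-j,q)=\sum_{j=0}^p(-1)^j{a_2-cq+j-1\brack j}_{v^b}e(p-j,q).$$
This is the first line of (1).

If $cq\ge a_2$, then also $bp\ge a_1$. So $n$ lies in the closure of I, and $e(p,q)=\lambda_n(\vartheta_m)=0$. This is again the first line of (1), because ${j-1\brack j}=0$ for $j\ge1$.

The second line of (1) follows symmetrically. The recursion determines all coefficients, so $\vartheta_m=X[a]$. ∎

## 4. Proof of Theorem A

Let $\mathcal B$ be a positive basis. As observed in [LLRZ1, §5], **its elements are universally positive**. Indeed, multiply an element by a monomial in a given cluster that clears its denominator. The product is a combination of monomials of that cluster. So the Laurent coefficients are structure constants, up to powers of $v$.

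The standard monomials
$$M[a]=v^{a_1a_2}X_3^{[a_1]_+}X_1^{[-a_1]_+}X_2^{[-a_2]_+}X_0^{[a_2]_+}$$
form an $R$-basis of $\mathcal A$ [BZ1]. From (7),
$$M[a]=\sum_{p,q\geq 0}v^{bcpq}{[a_2]_+\brack p}_{v^b}{[a_1]_+\brack q}_{v^c}X^{(bp-a_1,\,cq-a_2)}.\tag{9}$$

**Pointed elements exist.** Up to a power of $v$, $M[a]$ is a product of cluster monomials. So it is an $R_+$-combination of elements of $\mathcal B$, and no cancellation occurs among their Laurent coefficients. The coefficient of $X^{-a}$ in $M[a]$ is $1$. Hence exactly one of these elements, say $B[a]$, contains $X^{-a}$, and the coefficient there is a power of $v$. Bar-invariance makes this coefficient $1$. The support of $B[a]$ lies in that of $M[a]$, so $B[a]$ is pointed at $a$.

**They exhaust $\mathcal B$.** By (9), the support of $M[a]$ lies in the rectangle
$$\square_a=[-a_1,\,-a_1+b[a_2]_+]\times[-a_2,\,-a_2+c[a_1]_+]$$
and contains its corners. We claim that if a finite sum $\sum r_aM[a]$ is supported in an axis-parallel rectangle $\square$, then $\square_a\subset\square$ whenever $r_a\ne0$.

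Consider the rectangles with $r_a\neq0$. Among those whose right edge is furthest right, take one whose bottom edge is lowest. The lower right corner of $\square_a$ determines $a$, so this corner lies in none of the other rectangles. Its monomial cannot cancel. This proves the claim for right edges. For top edges use the upper left corner, and for left and bottom edges use the lower left corner.

Thus the elements of $\mathcal A$ supported in $\square$ form a free module with the finite basis $\{M[a]:\square_a\subset\square\}$. The corresponding $B[a]$ lie in this module. Since they are pointed, they are unitriangular with respect to that basis, so they span the module. Letting $\square$ grow, we see that the $B[a]$ span $\mathcal A$. Hence they are all of $\mathcal B$, which proves part 1.

**The expansion is positive.** Put $\beta_m=B[-m]$. By Theorems 0 and C, the theta functions are bar-invariant. Condition (H1) holds by assumption.

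For $m\in\mathrm{II}\cup\mathrm{IV}$, the element $\vartheta_m$ is a cluster monomial, so $\beta_m=\vartheta_m$. For every $k\in P^+$, the form $\omega(k,\cdot)$ is positive on IV and negative on II. Thus (H2) holds.

Theorems 2.1 and C now give part 2. The expansion is finite because the $X[a]$ form a basis of $\mathcal A$. ∎

## 5. Proof of Theorem B

For $s\ge0$ put
$$W_{\kappa,s}(z)=\frac{F_\kappa(v^sz)}{F_\kappa(v^{-s}z)}=\prod_{i=1}^sW_{\kappa,1}(v^{s+1-2i}z).$$
The next lemma reads these series off from greedy elements. Classical wall functions are related to greedy elements in a similar way in [BLM].

**Lemma 5.1.** *Let $\kappa\in\mathrm I$ be primitive. Every coefficient of $W_{\kappa,1}$ is a Laurent coefficient of some quantum greedy element in the cluster $\{X_0,X_1\}$.*

*Proof.* Fix $J\geq 1$ and put $N=J|\kappa|$. Choose $m_0\in\mathbb Z^2$ with $\omega(\kappa,m_0)=-1$, and put $m=m_0-t\kappa$. Let $S$ be the cone spanned by $\kappa$ and $(0,1)$. For a sufficiently large integer $t$:

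- $m+k\in\mathrm{III}$ for all $k\in\mathbb Z_{\ge0}^2$ with $|k|\le N$;
- for $k\in P^+$ with $|k|\le N$ and for $0\le i\le J$, we have $\omega(k,m+i\kappa)<0$ if and only if $k\in S$.

Work up to degree $N$ above the leading terms. By Lemma 3.1, $\varphi=\iota_{\rm IV}(\vartheta_m)$ is supported in $m+S$. Each $h_{m+i\kappa}$ in (8) is supported in $S$.

Let $\varphi_\kappa$ be the part of $\varphi$ supported on $m+\mathbb Z_{\ge0}\kappa$. Since $\mathbb R_{\ge0}\kappa$ is a face of $S$, formula (8) becomes
$$\delta_{i0}=\lambda_{m+i\kappa}(\vartheta_m)=[X^{m+i\kappa}]\big(F_\kappa(X^\kappa)\,\varphi_\kappa\,F_\kappa(X^\kappa)^{-1}\big)\qquad(0\le i\le J).$$
So $\varphi_\kappa=F_\kappa(X^\kappa)^{-1}X^mF_\kappa(X^\kappa)$ to this order. By (5), $[X^{m+J\kappa}]\varphi=[z^J]W_{\kappa,1}$. ∎

**(i)⇒(ii).** This is [T, Theorem 1.1].

**(ii)⇒(i).** Let $g=\gcd(b,c)$ and $\kappa=(b',c')=(b/g,c/g)$. Comparing the coefficients of $X^{(b,c)}$ in (6) gives
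$$F_\kappa(z)=1+\frac{v^{bc}-v^{-bc}}{(v^b-v^{-b})(v^c-v^{-c})}\,z^g+\cdots .$$
With $x=v^{2g}$, it follows that
$$[z^g]W_{\kappa,1}=v^{b+c-bc-g}\,\frac{(1-x)(1-x^{gb'c'})}{(1-x^{b'})(1-x^{c'})}.$$
If (i) fails, then $b',c'\ge2$, and the fraction is $1-x+O(x^2)$. By Lemma 5.1, (ii) fails. For $(b,c)=(2,3)$ this coefficient is $v^{-2}-1+v^2$, the polynomial found in [LLRZ1, §3].

**(ii)⇒(iii).** Every $W_{\kappa,s}$ has coefficients in $R_+$. This follows from Lemma 5.1 for $\kappa\in\mathrm I$, and from the quantum binomial theorem on the axes.

Fix $m$ and put $c_n(Q)=[X^n]\iota_Q(\vartheta_m)$. We show that $c_n(Q)\in R_+$ for all generic $Q$, by induction on $|n-m|$. Move along a segment that avoids the origin, from a generic point near $n$ to $Q$. The initial value of $c_n$ is $\delta_{mn}$, and only finitely many lines $\mathbb R\kappa$ affect it.

Crossing a line that contains $n$ does not change $c_n$. Any other line is crossed starting from the side that contains $n$. By (W) and (5), such a crossing either leaves $c_n$ unchanged or adds
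$$\sum_{j\ge1}\big([z^j]W_{\kappa,|\omega(\kappa,n)|}\big)\,c_{n-j\kappa}(Q^-),$$
where $Q^-$ is a point just before the crossing. This lies in $R_+$ by induction.

By (2), the structure constants of the greedy basis are
$$\lambda_n(\vartheta_m\vartheta_{m'})=[X^n]\big(\iota_Q(\vartheta_m)\,\iota_Q(\vartheta_{m'})\big)\in R_+,$$
with $Q$ near $n$. Theorem 0 supplies the other conditions for strong positivity.

**(iii)⇒(ii).** This was shown at the start of §4.

**Minimality.** By Theorem A, $B[a]-X[a]$ is an $R_+$-combination of greedy elements. By (ii), it has coefficients in $R_+$ in every cluster. A least basis is unique because the coefficientwise order is antisymmetric. ∎

## 6. Higher rank and triangular bases

### 6.1. Proof of Theorem D

In the notation of [DM, §1.1], take $L=M$, $v=t^{1/D}$, $\omega=D\Lambda$ and $P=L^\oplus$. The compatibility condition on $\Lambda$ ensures that $\omega(k,\cdot)\ne0$ for $k\in P^+$. The quantum cluster scattering diagram gives an atlas, and by §2.1 its theta functions are those of [DM].

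We use the following facts from [DM, Theorem 1.1 and §1.2]:

- each $\vartheta_m$ is bar-invariant, and each $\iota_Q(\vartheta_m)$ has coefficients in $R_+$;
- the structure constants of the theta basis lie in $R_+$;
- the cluster monomials are the $\vartheta_m$ with $m$ in the cluster complex, which is a union of full-dimensional cones.

Since $(\beta_m)$ contains the cluster monomials, $\beta_m=\vartheta_m$ on the cluster complex. By hypothesis this complex meets both open sides of each $k^\perp$, so (H2) holds. A green-to-red sequence implies the hypothesis, because the complex then contains both the initial chamber and its negative.

Theorem 2.1 gives $\beta_m-\vartheta_m=\sum_{k\in P^+}w_m(k)\vartheta_{m+k}$ with $w_m(k)\in R_+$. This difference has nonnegative coefficients in every chart. The theta basis itself satisfies the assumptions on $(\beta_m)$, so it is the least such basis. ∎

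**Corollary 6.1.** *For a quantum unipotent cell of symmetric Kac–Moody type, every element of the localized, rescaled dual canonical basis is a nonnegative combination of quantum theta functions.*

*Proof.* The seed has a green-to-red sequence, and this basis is its common triangular basis ([KKKO], [KK]; see also the main theorem of [Q1]). In particular, the basis is bar-invariant, has one pointed element for each lattice point, and contains the cluster monomials. In symmetric type its structure constants are nonnegative [Lu, Theorem 14.4.13]. Apply Theorem D. ∎

Positive expansions of this kind were anticipated in Qin's survey [Q2].

### 6.2. The rank 2 triangular basis

The triangular basis $\{C[a]\}$ of [BZ2] is characterized by bar-invariance and the condition $C[a]-M[a]\in\bigoplus_{a'}v\mathbb Z[v]M[a']$.

**Corollary 6.2.**

1. *If $b=c$, each $C[a]$ is an $R_+$-combination of quantum greedy elements.*
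2. *If neither of $b,c$ divides the other, the triangular basis is not positive. So Conjecture 13(b) of [LLRZ1], that it is the greatest strongly positive basis, fails for every such pair.*

Part 2 parallels the known failure of positivity for canonical bases in non-symmetric type; see [Q1, §1].

*Proof.* For $b=c$ the triangular basis is strongly positive by [KQ], as explained in [LLRZ1, §5]. Theorem A gives part 1.

For part 2, let $g=\gcd(b,c)$. Then $b,c\ge2g$, and $bc-b-c-g$ is a nonnegative multiple of $g$. Choose $a_1\ge b$ and $a_2\ge c$ with
$$ba_2-ca_1=bc-b-c-g.$$
By (1), the coefficients of $X[a]$ satisfy
$$e(1,0)=[a_2]_{v^b},\qquad e(0,1)=[a_1]_{v^c},\qquad e(1,1)=[a_1]_{v^c}[a_2-c]_{v^b}.$$
By (9), the coefficients of $M[a]-X[a]$ vanish at $(p,q)=(0,0),(1,0),(0,1)$. The coefficient at $(1,1)$ is
$$\mu=[a_1]_{v^c}\big(v^{bc}[a_2]_{v^b}-[a_2-c]_{v^b}\big)=v^{ba_2}[a_1]_{v^c}[c]_{v^b}\in v^{-g}+v^{3g}\mathbb Z[v].$$

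Suppose the triangular basis is positive. Its elements are then pointed by Theorem A, and the defining congruence shows that $C[a]$ is pointed at $a$. Write
$$M[a]=\sum\pi(p,q)\,C[a_1-bp,a_2-cq],\qquad C[a]=\sum r(p,q)\,X[a_1-bp,a_2-cq].$$
For $(p,q)\ne(0,0)$, we have $\pi(p,q)\in v\mathbb Z[v]$, and $r(p,q)$ is bar-invariant.

At $(1,0)$ and $(0,1)$ we get $\pi+r=0$, so both vanish. At $(1,1)$ we get $\pi+r=\mu$, so $r(1,1)=v^{-g}+v^g$. The coefficient of $v^g$ in $\pi(1,1)$ is therefore $-1$. But $M[a]$ is a power of $v$ times a product of cluster monomials, so positivity requires $\pi(1,1)\in R_+$. This is a contradiction. ∎

### 6.3. What is not settled here

We do not decide whether a positive basis exists when neither of $b,c$ divides the other. We also do not settle Conjecture 13 of [LLRZ1] in the divisible case, or the positivity of the expansion of $C[a]$ in greedy elements when $b\ne c$.
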